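\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CU}{\mathcal U}
\newcommand{\LC}{\mathsf C}
\newcommand{\PI}{\textbf{I}}
\newcommand{\PII}{\textbf{II}}
\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\LOC}{\mathrm{LOC}}
\newcommand{\CONT}{\mathrm{Cont}}
\newcommand{\COMP}{\mathrm{Comp}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
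\newcommand{\bv}{\mathbf v}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Pebble Games and Sherali--Adams Levels:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the results of Grohe and Otto on the
Sherali--Adams relaxations of graph isomorphism:
(a)~level $k-1$ corresponds to the weak bijective $k$-pebble game;
(b)~an intermediate level $k-1/2$ corresponds to $k$-variable counting
logic; (c)~the two hierarchies interleave strictly.
We derive (a) and (b) together from two elementary computations with a
single doubly stochastic matrix. Both separations in~(c) come from one
explicit solution of the equations, obtained by flipping random edges in a
complete graph whose edges have been doubled. The separating graphs are
uncoloured, and no strategy for the second player on them has to be
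described.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns two ways of approximating graph isomorphism, one from
logic and one from linear programming. The first compares graphs by the
sentences of the $k$-variable counting logic $\LC^k$, or equivalently by
Hella's bijective $k$-pebble game~\cite{hel96}. The second starts from the
equation $AX=XB$ between adjacency matrices, whose solutions in permutation
matrices are the isomorphisms. Tinhofer~\cite{tin86,tin91} showed that a
doubly stochastic solution exists exactly when colour refinement, which has
the power of $\LC^2$, fails to tell the graphs apart; see also~\cite{rsu94}.

The method of Sherali and Adams~\cite{sa90} tightens this linear program to
a sequence of systems $\ISO(1),\ISO(2),\ldots$. Atserias and
Maneva~\cite{am13} and Malkin~\cite{mal14} placed the solvability of
$\ISO(k-1)$ between $\LC^{k-1}$-equivalence and $\LC^k$-equivalence. Grohe
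and Otto~\cite{go15} determined the exact relationship. They introduced a
weak form of the bijective game and a system $\ISO(k-1/2)$ between two
consecutive levels, and proved:
\begin{enumerate}[label=(\alph*)]
\item for $k\geq2$, the system $\ISO(k-1)$ is solvable if, and only if, the
  second player wins the weak bijective $k$-pebble game;
\item for $k\geq2$, the system $\ISO(k-1/2)$ is solvable if, and only if,
  the graphs are $\LC^k$-equivalent;
\item for $k\geq3$, the equivalence in~(a) is strictly finer than
  $\LC^{k-1}$-equivalence and strictly coarser than $\LC^k$-equivalence.
\end{enumerate}
We reprove these statements as Theorems~\ref{thm:weak}, \ref{thm:half}
and~\ref{thm:gap}. The only result we take for granted is Hella's theorem.
The variants over the boolean semiring, which are also studied
in~\cite{go15}, are not our subject.

For (a) and (b), Grohe and Otto lift a solution to a matrix indexed by
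tuples, improve it by taking matrix powers, analyse its eigenspaces and
translate back. We leave the solution as it is and fix all but one of the
pairs in its index. What remains is an ordinary fractional isomorphism, and
a sum of squares gives the required counting property. The same step
verifies the solution in the converse direction. Several ingredients here
are known. Fixing variables is the usual conditioning of lift-and-project
methods. The fact behind the sum of squares is due to
Tinhofer~\cite[Lemma~1]{tin86}, and is also used by Grohe, Rattan and
Seppelt~\cite{grs25}. Partitions into the components of a solution occur
in~\cite{rsu94,go15}, and uniform weights on types in~\cite{go15,bg15}. Our
edge-stable colourings are a form of the stable colourings of Malkin's
vertex classification algorithm~\cite{mal14}.

The larger saving is in~(c). The proof in~\cite{go15} applies the
construction of Cai, F\"urer and Immerman~\cite{cfi92} to two base graphs,
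inserts threshold gadgets in one of them, and builds strategies for the
second player by case distinction. Separations of this kind were later
obtained for local versions of the Weisfeiler--Leman algorithm by Morris,
Rattan and Mutzel~\cite{mrm20}, and by Zhang et al.~\cite{zha23,zha24}
through games on F\"urer graphs~\cite{fur01}. We keep the construction
of~\cite{cfi92}, and we take from~\cite{go15} the complete base graph and
the idea of using parallel edges. But we simply double every edge and solve
the equations directly. As in other lower bounds for parity constraints
(e.g.~\cite{sch08}), the solution is uniform on local solutions of the
parity conditions. It is consistent because any two vertices of the base
graph are joined by $k$ disjoint paths. This one solution proves both
halves of~(c), and in both the graphs are told apart by a $k$-clique.

\section{Counting logics and pebble games}

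Graphs are finite, non-empty, simple, undirected and uncoloured.
Throughout, $\CA$ and $\CB$ are graphs on disjoint vertex sets with
adjacency matrices $A$ and $B$. The letters $a,a'$ range over $\CA$ and
$b,b'$ over $\CB$, and $N(x)$ is the set of neighbours of $x$. The logic
$\LC^k$ consists of the first-order formulae with counting quantifiers
$\exists^{\geq n}$ that use at most $k$ variables. If $\CA$ and $\CB$ agree
on all its sentences, we write $\CA\equiv_\LC^k\CB$.

A \emph{position} is a set $p\subseteq V(\CA)\times V(\CB)$ of pairs $ab$.
We abbreviate $p\cup\{ab\}$ to $p+ab$, and for tuples of equal length $r$
we put $\ba\bb=\{a_1b_1,\ldots,a_rb_r\}$. A position is a \emph{local
isomorphism} if it is an injective partial map that preserves adjacency and
non-adjacency. This can be tested on its two-element subsets.

\subsection{The two games}

Let $\ell\geq1$. Both games are played by players \PI\ and \PII\ on
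positions of size at most $\ell$. Player \PII\ loses at once if the graphs
differ in order or the initial position is not a local isomorphism. A round
from position $p$ has three steps.
\begin{enumerate}
\item If $|p|=\ell$, player \PI\ names a pair $ab\in p$, and
  $q:=p\setminus\{ab\}$. Otherwise $q:=p$.
\item Player \PII\ names a bijection $f\colon V(\CA)\to V(\CB)$.
\item Player \PI\ names a vertex $a'$, and the new position is $q+a'f(a')$.
\end{enumerate}
In the \emph{bijective $\ell$-pebble game}, \PII\ loses unless $q+a'f(a')$
is a local isomorphism. In the \emph{weak bijective $(\ell+1)$-pebble
game}~\cite{go15}, she loses unless $p+a'f(a')$ is one. She wins all
infinite plays. A position is \emph{winning} if she has a winning strategy
from it, and she \emph{wins the game} if $\emptyset$ is winning. We write
$\CA\equiv_\LC^{<k}\CB$ if she wins the weak bijective $k$-pebble game.

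\begin{theorem}[Hella~\cite{hel96}]\label{thm:hella}
Player \PII\ wins the bijective $\ell$-pebble game on $\CA,\CB$ if, and
only if, $\CA\equiv_\LC^\ell\CB$.
\end{theorem}

\begin{observation}\label{obs:closure}
In either game, subsets of winning positions are winning. So are partial
identity maps, inverses of winning positions, and compositions $p'\circ p$
of winning positions with $\mathrm{im}(p)=\mathrm{dom}(p')$.
\end{observation}

\begin{proof}
From a proper subset $p$ of a winning position $p^*$, player \PII\ uses her
bijection for $p^*$. If $|p^*|=\ell$, she pretends that \PI\ has named a
pair outside $p$. The new position is again contained in a winning one. For
the other claims she plays identity, inverse and composite bijections.
\end{proof}

\subsection{Stable colourings}

An \emph{$\ell$-colouring} $\chi$ gives a colour to every tuple of length
at most $\ell$ over $\CA$ or over $\CB$, with different colours for
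different lengths. Each graph has its own empty tuple. We write
$\bu\sim\bv$ for $\chi(\bu)=\chi(\bv)$, where the two tuples may come from
the same graph or from different graphs. An \emph{extension} $\bu x$
appends a vertex $x$ of the graph of $\bu$.

\begin{definition}
An $\ell$-colouring is \emph{stable} if the two empty tuples have the same
colour and all $\bu\sim\bv$, of length $r$ say, satisfy the following.
\begin{enumerate}[label=(S\arabic*)]
\item $\bu\mapsto\bv$ is a local isomorphism, and
  $(u_{i_1},\ldots,u_{i_s})\sim(v_{i_1},\ldots,v_{i_s})$ for all
  $0\leq s\leq\ell$ and $i_1,\ldots,i_s\in\{1,\ldots,r\}$.
\item If $r<\ell$, every colour occurs as often among the extensions of
  $\bu$ as among those of $\bv$.
\end{enumerate}
It is \emph{edge-stable} if, in addition,
\begin{enumerate}[label=(S\arabic*),start=3]
\item whenever $\bu x\sim\bv y$, every colour occurs as often among the
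  $\bu x'$ with $x'\in N(x)$ as among the $\bv y'$ with $y'\in N(y)$.
\end{enumerate}
\end{definition}

Given a stable colouring, call a position \emph{matched} if it is $\ba\bb$
for some $\ba\sim\bb$. By (S1), this does not depend on the enumeration,
and matched positions are local isomorphisms whose subsets are matched.

\begin{lemma}\label{lem:games}
A stable $\ell$-colouring exists if, and only if,
$\CA\equiv_\LC^\ell\CB$. An edge-stable one exists if, and only if,
$\CA\equiv_\LC^{<\ell+1}\CB$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:hella}, both claims concern games. Suppose that \PII\
wins one of the two games. For tuples of equal length put $\bu\sim\bv$ if
$\{u_1v_1,u_2v_2,\ldots\}$ is winning in that game, played on the graphs of
$\bu$ and $\bv$. By Observation~\ref{obs:closure} this is an equivalence
relation satisfying (S1), and the bijections of \PII\ give (S2). In the
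weak game, let $\bu x\sim\bv y$, let $q$ be the position given by
$\bu,\bv$, and let $p=q+xy$. Take the bijection $f$ that \PII\ plays from
$p$, where \PI\ names $xy$ if $|p|=\ell$. Every $p+x'f(x')$ is a local
isomorphism, so $f(N(x))=N(y)$. Every $q+x'f(x')$ is winning, so
$\bu x'\sim\bv f(x')$. This gives (S3).

Conversely, given a stable colouring, the graphs have the same order by
(S2), and \PII\ keeps the position matched. She writes $q=\ba\bb$ with
tuples of length less than $\ell$ and uses (S2) to choose $f$ with
$\ba a'\sim\bb f(a')$ for all $a'$. This wins the ordinary game. In the
weak game more is needed only if \PI\ has named a pair $ab$. Then
$\ba a\sim\bb b$, and by (S2) and (S3) she can choose $f$ so that also
$f(a)=b$ and $f(N(a))=N(b)$. Any two pairs of $p+a'f(a')$ now lie in one of
the local isomorphisms $p$, $q+a'f(a')$ and $\{ab,a'f(a')\}$.
\end{proof}

\section{Fractional isomorphism}

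A matrix $Y=(Y_{ab})$ is \emph{doubly stochastic} if it is non-negative and
all its rows and columns sum to~$1$. It is a \emph{fractional isomorphism}
if moreover $AY=YB$. Let $c$ be a colouring of $V(\CA)\cup V(\CB)$. Call
$c$ \emph{balanced} if every colour occurs equally often in the two graphs.
Call two vertices \emph{alike} if they have equally many neighbours of each
colour. The next two lemmas, which are the substance of Tinhofer's theorem,
contain all the linear algebra we need.

\begin{lemma}\label{lem:average}
Let $c$ be balanced, and let $m(a)$ be the number of vertices of colour
$c(a)$ in either graph. Put $Y_{ab}=1/m(a)$ if $c(a)=c(b)$, and $Y_{ab}=0$
otherwise. Then $Y$ is doubly stochastic. If any two vertices of the same
colour are alike, then $AY=YB$.
\end{lemma}

\begin{proof}
The first claim is clear. Given $a$ and $b$, let $C$ and $D$ be the sets of
vertices of $\CA$ of colours $c(a)$ and $c(b)$, and let $e$ be the number
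of adjacent pairs in $C\times D$. Then $a$ has $e/|C|$ neighbours of colour
$c(b)$, and $b$ has $e/|D|$ neighbours of colour $c(a)$. Hence
$(AY)_{ab}=e/(|C|\,|D|)=(YB)_{ab}$.
\end{proof}

\begin{lemma}\label{lem:squares}
Let $Y$ be doubly stochastic, with $c(a)=c(b)$ whenever $Y_{ab}>0$. Then
$c$ is balanced. If $AY=YB$, then $a$ and $b$ are alike whenever
$Y_{ab}>0$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the characteristic vectors of one colour in $\CA$ and in
$\CB$. Then $Yv=u$ and $Y^tu=v$, so $u$ and $v$ have the same sum of
entries. The vectors $g=Au$ and $h=Bv$ count neighbours of this colour. If
$AY=YB$, then also $Y^tA=BY^t$, whence $Yh=g$ and $Y^tg=h$. Therefore
\[
\sum_{a,b}Y_{ab}(g_a-h_b)^2=g^t(g-Yh)+h^t(h-Y^tg)=0 ,
\]
and $g_a=h_b$ whenever $Y_{ab}>0$.
\end{proof}

\section{The Sherali--Adams relaxations}

We use the equations of~\cite{go15}, in real variables $X_p$ indexed by
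positions. $\CONT(0)$ is the equation $X_\emptyset=1$. For $r\geq1$, the
\emph{continuity} and \emph{compatibility} equations of level $r$ are, for
all $p$ with $|p|=r-1$ and all $a,b$,
\begin{align*}
X_p=\sum_{b'}X_{p+ab'}&=\sum_{a'}X_{p+a'b}, &&\CONT(r)\\
\sum_{a'}A_{aa'}X_{p+a'b}&=\sum_{b'}X_{p+ab'}B_{b'b}. &&\COMP(r)
\end{align*}
They are combined into three systems, in which all variables are required
to be non-negative.
\begin{center}
\framebox{\renewcommand{\arraystretch}{1.35}%
\begin{tabular}{ll}
$\ISO(\ell)$ & $\CONT(r)$ and $\COMP(r)$ for $r\leq\ell$\\
$\ISO(k-1/2)$ & $\CONT(r)$ for $r\leq k$, and $\COMP(r)$ for $r\leq k-1$\\
$\LOC(\ell)$ & $\CONT(r)$ for $r\leq\ell$, and $X_p=0$ unless $p$ is a
local isomorphism
\end{tabular}}
\end{center}
The auxiliary system $\LOC(\ell)$ is the one considered
in~\cite{mal14,dgr18}.

Let $X\geq0$ satisfy the continuity equations up to level $\ell$. Then $X$
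is \emph{monotone}: $X_p\leq X_q$ for $q\subseteq p$. If $|p|<\ell$ and
$X_p>0$, we can form the \emph{conditional matrix}
\[
Y^p_{ab}:=X_{p+ab}/X_p .
\]
The continuity equations at $p$ say that $Y^p$ is doubly stochastic, and
the compatibility equations at $p$ say that $AY^p=Y^pB$. We first record
two known relations between the systems (cf.~\cite{go15,bg15}).

\begin{lemma}\label{lem:systems}
\begin{enumerate}[label=\upshape(\alph*)]
\item Every solution of $\ISO(\ell)$ solves $\LOC(\ell)$.
\item Every solution of $\LOC(k)$ solves $\ISO(k-1/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By monotonicity it suffices to consider $p=\{ab,a'b'\}$ of size two
with $X_p>0$. The fractional isomorphism $Y=Y^{\{ab\}}$ has $Y_{ab}=1$, so
its row $a$ and its column $b$ are unit vectors. As $Y_{a'b'}>0$, we get
$a'\neq a$ and $b'\neq b$. Moreover
$A_{aa'}Y_{a'b'}\leq(AY)_{ab'}=(YB)_{ab'}=B_{bb'}$, so $p$ preserves
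adjacency. By symmetry, so does its inverse.

(b) Let $|p|<k-1$. By continuity, the two sides of a compatibility equation
at $p$ are $\sum_{a',b'}A_{aa'}X_{p+a'b+ab'}$ and
$\sum_{a',b'}B_{b'b}X_{p+a'b+ab'}$. They agree term by term, since
$A_{aa'}=B_{b'b}$ if $p+a'b+ab'$ is a local isomorphism.
\end{proof}

\subsection{From colourings to solutions}

\begin{lemma}\label{lem:tosolution}
If there is a stable $\ell$-colouring, then $\LOC(\ell)$ is solvable. If
there is an edge-stable one, then $\ISO(\ell)$ is solvable.
\end{lemma}

\begin{proof}
Let $n(\ba)$ be the number of tuples over $\CA$ with the colour of $\ba$.
It depends only on the set of entries of $\ba$. Indeed, two tuples with the
same entries are re-indexings of each other, and by (S1) these re-indexings
are mutually inverse bijections between their colour classes in $\CA$. So
we may put
\[
X_p:=\begin{cases}1/n(\ba)&\text{if $p=\ba\bb$ with $\ba\sim\bb$,}\\
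0&\text{if $p$ is not matched.}\end{cases}
\]
Then $X_\emptyset=1$, and $X$ vanishes outside the local isomorphisms. If
$p$ is not matched, neither is any $p+ab$, and the equations at $p$ read
$0=0$.

Now let $p=\ba\bb$ with $\ba\sim\bb$ of length less than $\ell$. Colour the
vertices by $c(a)=\chi(\ba a)$ and $c(b)=\chi(\bb b)$. This colouring is
balanced by (S2), and under (S3) vertices of the same colour are alike. By
(S1) and (S2), the tuples over $\CA$ with the colour of $\ba a$ arise from
the $n(\ba)$ tuples with the colour of $\ba$ by $m(a)$ extensions each. So
$n(\ba a)=n(\ba)\,m(a)$. Thus $Y^p$ is the matrix of
Lemma~\ref{lem:average}, and that lemma gives the equations at $p$.
\end{proof}

\subsection{From solutions to colourings}

\begin{lemma}\label{lem:tocolouring}
If $\LOC(\ell)$ is solvable, then there is a stable $\ell$-colouring. If
$\ISO(\ell)$ is solvable, then there is an edge-stable one.
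\end{lemma}

\begin{proof}
Let $X$ be a solution. By Lemma~\ref{lem:systems}(a), it solves
$\LOC(\ell)$ in both cases. \emph{Join} two tuples $\ba$ and $\bb$ of the
same length at most $\ell$ if $X_{\ba\bb}>0$, and let $\chi$ colour each
tuple by its connected component. The empty tuples are joined. Each of
(S1)--(S3) asks that certain data of a tuple be constant on colour classes,
so it is enough to check these conditions for joined tuples.

Condition (S1) holds because $X$ is monotone and vanishes outside the local
isomorphisms. Let $\ba,\bb$ be joined and of length less than $\ell$. Put
$Y=Y^{\ba\bb}$, $c(a)=\chi(\ba a)$ and $c(b)=\chi(\bb b)$. If $Y_{ab}>0$,
then $\ba a$ and $\bb b$ are joined, so $c(a)=c(b)$. By
Lemma~\ref{lem:squares}, $c$ is balanced, which is (S2).

Finally, let $X$ solve $\ISO(\ell)$, and let $\ba a$ and $\bb b$ be joined.
Then so are $\ba$ and $\bb$, and with $Y$ and $c$ as before we have $AY=YB$
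and $Y_{ab}>0$. By Lemma~\ref{lem:squares}, $a$ and $b$ are alike, which is
(S3).
\end{proof}

Lemmas~\ref{lem:games}, \ref{lem:tosolution} and~\ref{lem:tocolouring}
together prove the next two statements.

\begin{corollary}\label{cor:loc}
For $\ell\geq1$, the system $\LOC(\ell)$ is solvable if, and only if,
$\CA\equiv_\LC^\ell\CB$.
\end{corollary}

\begin{theorem}\label{thm:weak}
For $k\geq2$, the system $\ISO(k-1)$ is solvable if, and only if,
$\CA\equiv_\LC^{<k}\CB$.
\end{theorem}

The characterisation of the intermediate levels follows.

\begin{theorem}\label{thm:half}
For $k\geq2$, the system $\ISO(k-1/2)$ is solvable if, and only if,
$\CA\equiv_\LC^k\CB$.
\end{theorem}

\begin{proof}
If $\CA\equiv_\LC^k\CB$, apply Corollary~\ref{cor:loc} and
Lemma~\ref{lem:systems}(b). Conversely, let $X$ solve $\ISO(k-1/2)$. For
$k\geq3$ this system contains $\ISO(2)$. By Lemma~\ref{lem:systems}(a) and
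monotonicity, $X$ then solves $\LOC(k)$, and Corollary~\ref{cor:loc}
applies.

For $k=2$ the system contains $\ISO(1)$, so \PII\ wins the weak bijective
$2$-pebble game. In the ordinary $2$-pebble game we have $|q|\leq1$ in
every round, and she answers with her bijection for $q$ in the weak game.
Each position reached is then a local isomorphism whose subsets of size at
most one are winning in the weak game, so she can go on forever.
\end{proof}

In particular, by Lemma~\ref{lem:systems}(a) and the inclusion of
$\ISO(k-1)$ in $\ISO(k-1/2)$,
\[
\CA\equiv_\LC^k\CB\quad\Longrightarrow\quad\CA\equiv_\LC^{<k}\CB
\quad\Longrightarrow\quad\CA\equiv_\LC^{k-1}\CB .
\]

\subsection{The gap}

Neither implication can be reversed once $k\geq3$.

\begin{theorem}\label{thm:gap}
For every $k\geq3$ there are graphs $\CH_0,\CH_1,\CG_0,\CG_1$ such that
\begin{enumerate}[label=\upshape(\arabic*)]
\item $\CH_0\equiv_\LC^{k-1}\CH_1$ and $\CH_0\not\equiv_\LC^{<k}\CH_1$;
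\item $\CG_0\equiv_\LC^{<k}\CG_1$ and $\CG_0\not\equiv_\LC^{k}\CG_1$.
\end{enumerate}
\end{theorem}

Let $\CK$ be the multigraph on $\{1,\ldots,k\}$ with two parallel edges
between any two distinct vertices. Its vertices and edges are called
\emph{sites}, and $E(v)$ is the set of the $2(k-1)$ edges at $v$. We define
a graph $\CU$, whose vertices we call \emph{nodes}. Over each vertex $v$ of
$\CK$ lie the \emph{vertex nodes} $v^S$ for all $S\subseteq E(v)$. Over
each edge $e$ lie the two \emph{edge nodes} $e^0,e^1$. The adjacencies are
these:
\begin{itemize}
\item for $e\in E(v)$, the node $v^S$ is adjacent to $e^1$ if $e\in S$, and
  to $e^0$ otherwise;
\item the nodes over any one vertex form a clique;
\item the edge nodes, all taken together, form a clique.
\end{itemize}
The cliques take the place of the colours in the usual construction.

Let $\CG_0$ be the subgraph of $\CU$ induced by the edge nodes and the
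$v^S$ with $|S|$ even. Define $\CG_1$ in the same way, except that $|S|$ is
to be odd for $v=1$.

A set $F$ of edges of $\CK$ acts on $\CU$ as a \emph{flip}. It sends $v^S$
to $v^{S\triangle(F\cap E(v))}$, and it exchanges $e^0$ and $e^1$ exactly
for $e\in F$. Flips are automorphisms of $\CU$ that keep every node over
its site. For a vertex $h$ of $\CK$, let $\CF_h$ consist of those $F$ whose
set of vertices of odd degree is $\{1\}\triangle\{h\}$. This family
contains $\emptyset$ if $h=1$, and a single edge from $1$ to $h$ otherwise.
By the choice of parities,
\begin{equation}\label{eq:flip}
\parbox{0.82\textwidth}{over every site other than $h$, each $F\in\CF_h$
maps the nodes of $\CG_0$ bijectively onto those of $\CG_1$.}
\end{equation}
For a position $p$ between $\CG_0$ and $\CG_1$, let $P_h(p)$ be the
probability that a uniformly random $F\in\CF_h$ \emph{extends} $p$, that
is, satisfies $F(a)=b$ for all $ab\in p$. Say that $p$ \emph{occupies} the
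sites under the first components of its pairs. A vertex of $\CK$ that is
not occupied is \emph{free}.

\begin{lemma}\label{lem:paths}
If $|p|\leq k-1$, then $P_h(p)$ is the same for all free vertices $h$.
\end{lemma}

\begin{proof}
Two distinct free vertices $h,h'$ are connected by $k$ paths with no edge
or inner vertex in common: the two parallel edges, and one path of length
two through each of the other $k-2$ vertices. One of these paths contains
no occupied site. Let $Q$ be its edge set. The flip $Q$ fixes all nodes
over occupied sites. So $F\mapsto F\triangle Q$ is a bijection from $\CF_h$
to $\CF_{h'}$ that preserves the property of extending $p$.
\end{proof}

Every $p$ of size at most $k-1$ has a free vertex $h$, and we put
$X_p:=P_h(p)$.

\begin{lemma}\label{lem:solution}
$X$ solves $\ISO(k-1)$ for $\CA=\CG_0$ and $\CB=\CG_1$.
\end{lemma}

\begin{proof}
Clearly $X\geq0$ and $X_\emptyset=1$. Fix $a$, $b$ and a position $p$ with
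$|p|\leq k-2$, so that $p$ has at least two free vertices. Let $h$ be one
of them.

If $a$ is not over $h$, then $X_{p+ab'}=P_h(p+ab')$ for all $b'$. If $b$ is
not over $h$, then $X_{p+a'b}=P_h(p+a'b)$ for all $a'$; for $a'$ over $h$
this holds because both sides vanish, as flips preserve sites. Choosing $h$
suitably in each case and summing, we obtain from~\eqref{eq:flip} that
$\sum_{b'}X_{p+ab'}=X_p=\sum_{a'}X_{p+a'b}$.

We turn to compatibility. If $a$ and $b$ lie over two distinct vertices of
$\CK$, then $\CU$ has no edges between the nodes over these vertices, and
both sides of the equation are~$0$. Otherwise we can choose $h$ with
neither $a$ nor $b$ over it. By~\eqref{eq:flip}, for random $F\in\CF_h$,
\begin{align*}
\sum_{a'}A_{aa'}X_{p+a'b}
 &=\Pr\bigl[\text{$F$ extends $p$, and $a$ is adjacent to $F^{-1}(b)$}\bigr],\\
\sum_{b'}X_{p+ab'}B_{b'b}
 &=\Pr\bigl[\text{$F$ extends $p$, and $F(a)$ is adjacent to $b$}\bigr].
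\end{align*}
The two events coincide, because $F$ is an automorphism of $\CU$.
\end{proof}

For $t=0,1$, let $\CH_t$ be the graph on the nodes of $\CG_t$ in which two
distinct nodes are adjacent if, in $\CG_t$, they are non-adjacent and have
exactly two common neighbours.

\begin{lemma}\label{lem:clique}
The edges of $\CH_t$ are the pairs $v^S,w^T$ such that $v\neq w$ and $S,T$
agree on both edges between $v$ and $w$. There is a $k$-clique in $\CH_0$,
but none in $\CH_1$.
\end{lemma}

\begin{proof}
Consider two distinct non-adjacent nodes of $\CG_t$. They are not both edge
nodes. If one is an edge node, then the $2(k-1)\geq4$ edge nodes adjacent
to the other are common neighbours. This leaves the pairs $v^S,w^T$ with
$v\neq w$. These have one common neighbour for each edge between $v$ and
$w$ on which $S$ and $T$ agree, and no others.

The nodes $v^\emptyset$ thus form a $k$-clique in $\CH_0$. A $k$-clique in
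$\CH_1$ would have one node $v^{S_v}$ over each vertex $v$, with every edge
of $\CK$ in the sets of both or neither of its ends. Then $\sum_v|S_v|$
would be even, although exactly one summand is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
(1) Flips preserve the condition in Lemma~\ref{lem:clique}. So $X_p>0$ only
if $p$ is a local isomorphism from $\CH_0$ to $\CH_1$. The continuity
equations involve only the node sets. Hence $X$ solves $\LOC(k-1)$ for
$\CH_0,\CH_1$, and $\CH_0\equiv_\LC^{k-1}\CH_1$ by
Corollary~\ref{cor:loc}. Player \PI\ wins the weak bijective $k$-pebble
game by naming the nodes of a $k$-clique of $\CH_0$ in the first $k$
rounds, since no local isomorphism is defined on all of them.

(2) We have $\CG_0\equiv_\LC^{<k}\CG_1$ by Lemma~\ref{lem:solution} and
Theorem~\ref{thm:weak}. With $E$ for adjacency, the sentence
\[
\exists x_1\ldots\exists x_k\bigwedge_{i<j}
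\Bigl(x_i\neq x_j\wedge\neg Ex_ix_j\wedge
\exists^{=2}z\,(Ex_iz\wedge Ex_jz)\Bigr)
\]
holds in $\CG_t$ exactly if $\CH_t$ has a $k$-clique, so it separates
$\CG_0$ from $\CG_1$. As $k\geq3$, each conjunct can re-use for $z$ one of
the variables $x_1,\ldots,x_k$ other than $x_i$ and $x_j$. This puts the
sentence in $\LC^k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am13}
A.~Atserias and E.~Maneva.
Sherali--Adams relaxations and indistinguishability in counting logics.
\emph{SIAM Journal on Computing}, 42:112--137, 2013.

\bibitem{bg15}
C.~Berkholz and M.~Grohe.
Limitations of algebraic approaches to graph isomorphism testing.
In \emph{Proceedings of ICALP}, 2015. arXiv:1502.05912.

\bibitem{cfi92}
J.~Cai, M.~F\"urer, and N.~Immerman.
An optimal lower bound on the number of variables for graph identification.
\emph{Combinatorica}, 12:389--410, 1992.

\bibitem{dgr18}
H.~Dell, M.~Grohe, and G.~Rattan.
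Lov\'asz meets Weisfeiler and Leman.
In \emph{Proceedings of ICALP}, 2018. arXiv:1802.08876.

\bibitem{fur01}
M.~F\"urer.
Weisfeiler--Lehman refinement requires at least a linear number of
iterations. In \emph{Proceedings of ICALP}, 2001.

\bibitem{go15}
M.~Grohe and M.~Otto.
Pebble games and linear equations.
\emph{Journal of Symbolic Logic}, 80:797--844, 2015. arXiv:1204.1990.

\bibitem{grs25}
M.~Grohe, G.~Rattan, and T.~Seppelt.
Homomorphism tensors and linear equations.
\emph{Advances in Combinatorics}, 2025:4. arXiv:2111.11313.

\bibitem{hel96}
L.~Hella.
Logical hierarchies in PTIME.
\emph{Information and Computation}, 129:1--19, 1996.

\bibitem{mal14}
P.~N. Malkin.
Sherali--Adams relaxations of graph isomorphism polytopes.
\emph{Discrete Optimization}, 12:73--97, 2014.

\bibitem{mrm20}
C.~Morris, G.~Rattan, and P.~Mutzel.
Weisfeiler and Leman go sparse: Towards scalable higher-order graph
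embeddings. In \emph{Proceedings of NeurIPS}, 2020. arXiv:1904.01543.

\bibitem{rsu94}
M.~Ramana, E.~Scheinerman, and D.~Ullman.
Fractional isomorphism of graphs.
\emph{Discrete Mathematics}, 132:247--265, 1994.

\bibitem{sch08}
G.~Schoenebeck.
Linear level Lasserre lower bounds for certain $k$-CSPs.
In \emph{Proceedings of FOCS}, pages 593--602, 2008.

\bibitem{sa90}
H.~D. Sherali and W.~P. Adams.
A hierarchy of relaxations between the continuous and convex hull
representations for zero-one programming problems.
\emph{SIAM Journal on Discrete Mathematics}, 3:411--430, 1990.

\bibitem{tin86}
G.~Tinhofer.
Graph isomorphism and theorems of Birkhoff type.
\emph{Computing}, 36:285--300, 1986.

\bibitem{tin91}
G.~Tinhofer.
A note on compact graphs.
\emph{Discrete Applied Mathematics}, 30:253--264, 1991.

\bibitem{zha23}
B.~Zhang, G.~Feng, Y.~Du, D.~He, and L.~Wang.
A complete expressiveness hierarchy for subgraph GNNs via subgraph
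Weisfeiler--Lehman tests. In \emph{Proceedings of ICML}, 2023.
arXiv:2302.07090.

\bibitem{zha24}
B.~Zhang, J.~Gai, Y.~Du, Q.~Ye, D.~He, and L.~Wang.
Beyond Weisfeiler--Lehman: A quantitative framework for GNN expressiveness.
In \emph{Proceedings of ICLR}, 2024. arXiv:2401.08514.

\end{thebibliography}

\end{document}
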